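\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\RE}{\R^E_\downarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gen}{span}

\title{\bf Optimal completions for majorization:\\ fusion frames and general spectral constraints}
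\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sums $S_0+B_1+\dots+B_k$ of real or complex self-adjoint matrices, where $S_0$ is fixed and the eigenvalues of the $B_i$ range over a compact set with fixed total trace. We characterize, by an exchange property, the convex constraints for which there is always a sum that is majorized by all the others. Under such constraints, every local minimizer of a convex spectral function is global. We describe the optimal sums and compute their spectrum. This extends the theory of optimal frame completions and optimal duals, begun by Massey, Ruiz and Stojanoff, to any number of summands of any rank. In particular, we prove their conjecture that the fusion frames with given weights and dimensions have a least spectrum for majorization. We also show that the fusion frame potential has no spurious local minimizers, whether or not tight fusion frames exist.
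\end{abstract}

\tableofcontents

\section{Introduction}

The quality of a finite frame is usually measured by a convex function of the eigenvalues of its frame operator $S$. Two examples are the frame potential $\tr S^2$ of Benedetto and Fickus \cite{BF} and the mean square error $\tr S^{-1}$. A design minimizes all these functions at once exactly when its spectrum is majorized by that of every competitor. Since majorization is only a partial order, such a design need not exist.

Massey, Ruiz and Stojanoff \cite[Theorem 3.12]{MRS13} proved that the matrices $S_0+B$, where $B\ge0$ has bounded rank and trace at least a given number, have a least element for submajorization. From this they obtained optimal dual frames and, under a feasibility hypothesis, optimal completions by vectors of prescribed norms \cite[Theorem 4.3]{MRS13}. The hypothesis was removed in \cite{MRS14} and, by another method, by Fickus, Marks and Poteet \cite{FMP}. Massey, Rios and Stojanoff \cite{MRiS} then showed that local minimizers of strictly convex potentials on these completions are global. Several vector frames sharing an energy budget were treated in \cite{BMRS}.

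Less is known when the vectors are replaced by subspaces, because the Schur--Horn theorem must then be replaced by the full system of Horn inequalities \cite{Ful}. The minimizers of the fusion frame potential are orthogonal sums of tight fusion frames and have a common spectrum \cite{CF,MRS10}. It was conjectured in \cite[Section 7]{MRS12} that the spectra of fusion frames with fixed weights and dimensions have a least element for majorization. Whether local minimizers of the potential are global is a question going back to \cite[Conjecture 4.3.3]{MRS10}. Partial answers appear in \cite{MRS10,HLM}. Needham and Shonkwiler \cite{NS} gave a positive answer for unit weights when tight fusion frames exist, and suggested that this last hypothesis could be weakened.

In this paper we treat all these problems in one model. We add to $S_0$ several self-adjoint operators, acting on equal or orthogonal subspaces, whose joint array of eigenvalues lies in a compact set $K$ with fixed total trace. Our results hold over $\R$ and over $\C$.
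\begin{itemize}
\item A convex $K$ gives a least spectrum for all choices of the remaining data if and only if it is an \emph{exchange set} (Theorem \ref{teo char}). Prescribed spectra are of this type. So are two-sided bounds on the individual eigenvalues combined with nested trace budgets.
\item For an exchange set, local minimizers of every convex spectral function are global (Theorem \ref{teo main}). Strict convexity is not needed, and the frame bounds and the condition number are covered. Conversely, if local minimizers of $\tr S^2$ always have the least spectrum, then $K$ is an exchange set.
\item Optimality is equivalent to a linear-algebraic test. The optimal spectrum is given by a max--min formula and by a linear program. For $k\ge4$ subspaces of equal dimension and weight we find it in closed form (Theorem \ref{teo equi}).
\end{itemize}
Both questions on fusion frames are answered in Corollary \ref{cor fusion}.

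Several ideas used here come from other areas. The commutative prototype is the least majorized point of a base polytope, due to Fujishige and to Dutta and Ray \cite{Fuj,DR}; converse results were proved by Schoot Uiterkamp \cite{SU}. When $K$ is a point and the field is $\C$, the set of spectra is a moment polytope. In that case the optimal spectrum can be read as a generic Harder--Narasimhan type, in the spirit of Atiyah and Bott \cite{AB} and Klyachko \cite{Kly}, and the local-to-global property is related to Knop's openness theorem \cite{Kn}. For convex optimization on general moment polytopes see \cite{Hir,DSW}. Our proof does not use these theories. It combines the tangent space criterion for Schubert intersections (see Belkale \cite{Bel}) with a double bracket flow of the kind introduced by Brockett \cite{Br}. The main point is that a failure of this criterion produces a small perturbation which goes down in the majorization order itself.

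Section \ref{sec pre} fixes the notation. Section \ref{sec model} describes the frame problems and states the results on the matrix model. Section \ref{sec sol} applies them to frames. The proofs of the two main theorems are given, in four steps, in the Appendix (Section \ref{sec app}).

\section{Preliminaries}\label{sec pre}

\subsection{General notation}

Throughout, $\F$ is $\R$ or $\C$, $\cH\cong\F^d$, and $\I_n=\{1,\dots,n\}$. Over $\R$, ``unitary'' means orthogonal. We write $\mu^\downarrow$ for the decreasing rearrangement of a real vector $\mu$, $D(\mu)$ for the diagonal matrix with diagonal $\mu$, and $\uno_n=(1,\dots,1)\in\R^n$. The eigenvalues of a self-adjoint $S$, in decreasing order, form the vector $\la(S)$. The orthogonal projection onto $V$ is $P_V$, and $v\otimes w$ is the operator $z\mapsto\langle z,w\rangle v$. Operators carry the Frobenius inner product, and $[A,B]=AB-BA$.

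\subsection{Frames and convex potentials}

A finite family $\cF=\{A_i\}$ of operators $A_i:\cH\to\F^{n_i}$ has \emph{frame operator} $S_\cF=\sum_iA_i^*A_i$. It is an (operator-valued) \emph{frame} if $S_\cF$ is invertible, and it is \emph{tight} if $S_\cF$ is scalar. Vector frames are the case $n_i=1$. A \emph{fusion frame} with weights $w_i>0$ and dimensions $n_i$ is the case $A_i^*A_i=w_i^2P_{W_i}$ with $\dim W_i=n_i$.

A \emph{convex potential} is a function $S\mapsto\Phi(\la(S))$, where $\Phi:\R^d\to(-\infty,+\infty]$ is convex and invariant under permutations. Examples are $\tr f(S)$ with $f$ convex, the unitarily invariant norms, $\la_1(S)$ and $-\la_d(S)$. A local minimizer is always understood to have a finite value.

\subsection{Majorization}

For $\mu\in\R^d$ and $0\le r\le d$ let $\sigma_r(\mu)=\sum_{j\le r}\mu_j^\downarrow$. We write $\mu\prec_w\rho$ if $\sigma_r(\mu)\le\sigma_r(\rho)$ for all $r$, and $\mu\prec\rho$ if moreover $\sigma_d(\mu)=\sigma_d(\rho)$. An index $r\in\I_{d-1}$ is a \emph{gap} of $\mu$ if $\mu^\downarrow_r>\mu^\downarrow_{r+1}$. These notions apply to a self-adjoint $S$ through $\la(S)$. We use the following standard facts \cite{Bh}.
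\begin{itemize}
\item[(M1)] $\sigma_r(S)$ is the maximum of $\tr(P_VS)$ over subspaces of dimension $r$ (Ky Fan).
\item[(M2)] The function $r\mapsto\sigma_r(\mu)$ is concave and changes slope only at the gaps of $\mu$. Hence, when $\sigma_d(\mu)=\sigma_d(\rho)$, it suffices to test $\mu\prec\rho$ at the gaps of $\mu$.
\item[(M3)] If $\mu\prec\rho$, then $\Phi(\mu)\le\Phi(\rho)$ for every $\Phi$ as above. The inequality is strict when $\Phi$ is strictly convex and $\mu^\downarrow\ne\rho^\downarrow$.
\item[(M4)] $\la(A)-\la(B)\prec\la(A-B)$ (Lidskii), and concatenation of vectors preserves $\prec$.
\end{itemize}

\section{The problems and their matrix model}\label{sec model}

\subsection{Completions and duals with spectral constraints}\label{sec problems}

Fix a family $\cF_0$ and integers $n_1,\dots,n_k$. Let $K$ be a set of $k\times d$ arrays $x=(x_{ij})$ with nonnegative decreasing rows, such that $x_{ij}=0$ for $j>n_i$. We consider the completions
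\[
\cC_K(\cF_0)=\big\{(\cF_0,A_1,\dots,A_k):\ A_i:\cH\to\F^{n_i},\ \ (\la(A_i^*A_i))_{i\in\I_k}\in K\big\}.
\]
Their frame operators are $S_{\cF_0}+\sum_iB_i$, with $B_i=A_i^*A_i$. Completions by vectors of prescribed norms are the case in which all $n_i=1$ and $K$ is a point.

Dual frames lead to the same problem. Let $\cF$ be a frame of $n$ vectors with analysis operator $T$. Its duals $\cG$ are the frames with analysis operator $TS_\cF^{-1}+Z$, where $Z$ is any operator from $\cH$ to $\ker T^*\cong\F^{n-d}$. Moreover
\begin{equation}\label{eq dual}
S_\cG=S_\cF^{-1}+Z^*Z
\end{equation}
(see \cite[Proposition 3.5]{MRS13}). Thus a constraint on the singular values of $Z$ gives a completion problem with $k=1$.

\subsection{The model and the exchange property}

Fix positive integers $d_1,\dots,d_k$ and put $E=\{(i,j):i\in\I_k,\ j\in\I_{d_i}\}$. Let $\RE$ be the cone of arrays $x\in\R^E$ whose rows $x_i$ are (weakly) decreasing. For $J\subseteq E$ let $x(J)=\sum_{a\in J}x_a$, let $J_i=\{j:(i,j)\in J\}$, and let $\uno_J$ be the indicator of $J$. The standard basis of $\R^E$ is $\{e_a\}$. A \emph{constraint set} is a nonempty compact $K\subseteq\RE$ on which $x(E)$ is constant.

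\begin{fed}
A \emph{datum} consists of an orthogonal decomposition $\cH=\cH_1\oplus\dots\oplus\cH_L$, a map $\pi:\I_k\to\I_L$ with $\dim\cH_{\pi(i)}=d_i$, and a self-adjoint $S_0$ that leaves every $\cH_\ell$ invariant. A \emph{tuple} $\bB=(B_i)_{i\in\I_k}$ consists of self-adjoint operators $B_i$ on $\cH_{\pi(i)}$. We put $\la(\bB)=(\la(B_i))_i\in\RE$ and, extending each $B_i$ by zero, $S_\bB=S_0+\sum_iB_i$. For $K\subseteq\RE$ let
\[
U(S_0,K)=\{\bB:\la(\bB)\in K\},\qquad \Lambda(S_0,K)=\{\la(S_\bB):\bB\in U(S_0,K)\}.
\]
A tuple $\bB\in U(S_0,K)$ is \emph{optimal} if $S_\bB\prec S_{\bB'}$ for every $\bB'\in U(S_0,K)$.
\end{fed}

The problems of Section \ref{sec problems} have $L=1$. The case $L>1$ describes several frames, in different spaces, that are designed jointly.

\begin{fed}\label{def exch}
A set $J\subseteq E$ is \emph{terminal} for $x\in\RE$ if $(i,j)\in J$ and $x_{ij}=x_{i,j+1}$ imply $(i,j+1)\in J$. An \emph{exchange set} is a convex constraint set $K$ with the following property. If $J$ is terminal for $x\in K$ and $x(J)>\min_{y\in K}y(J)$, then there is $z\in K$ such that
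\begin{equation}\label{eq exch}
z\ne x,\qquad z_a\le x_a\ \ (a\in J),\qquad z_a\ge x_a\ \ (a\notin J).
\end{equation}
\end{fed}

Every one-point set is an exchange set. For further examples, call $\Pi\subseteq\R^E$ a \emph{base polytope} if it is a nonempty polytope whose cone of feasible directions at each point is generated by vectors $e_b-e_a$. These are the base polytopes of submodular functions \cite{Fuj}. A family of sets is \emph{laminar} if any two members are nested or disjoint.

\begin{pro}\label{pro exas}
Let $\Pi$ be a base polytope that is closed under sorting the rows in decreasing order. Then $\Pi\cap\RE$ is an exchange set. In particular, let $\underline x,\overline x\in\RE$, let $\mathcal L$ be a laminar family of subsets of $\I_k$, and let $t,s_G,t_G\in\R$. Then
\begin{equation}\label{eq box}
\Big\{x\in\RE:\ \underline x\le x\le\overline x,\quad x(E)=t,\quad s_G\le\sum_{i\in G}\sum_jx_{ij}\le t_G\ \ (G\in\mathcal L)\Big\}
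\end{equation}
is an exchange set whenever it is nonempty.
\end{pro}

\begin{proof}
Let $x,J$ be as in Definition \ref{def exch}. Some feasible direction of $\Pi$ at $x$ decreases $x(J)$. Hence there are $a\in J$ and $b\notin J$ with $x+\eps(e_b-e_a)\in\Pi$ for small $\eps>0$. Sorting this array gives $z=x+\eps(e_{b'}-e_{a'})$. Here $a'$ is the last position in the row of $a$ with value $x_a$, and $b'$ is the first position in the row of $b$ with value $x_b$. Since $J$ is terminal, $a'\in J$ and $b'\notin J$, so \eqref{eq exch} holds.

Now let $\Pi$ be defined by \eqref{eq box} with $\R^E$ in place of $\RE$. It is closed under sorting, because $\underline x$ and $\overline x$ are sorted. Its constraints bound the sums $x(A)$ over a laminar family of sets $A\subseteq E$ that contains $E$ and the singletons. View this family as a tree. Given $x,y\in\Pi$, send the flow $(y-x)(A)$ from each $A\neq E$ to its parent. This flow is conserved away from the leaves, so it decomposes into leaf-to-leaf paths that follow its direction. Thus $y-x$ is a nonnegative combination of vectors $e_b-e_a$ that move each $x(A)$ only towards $y(A)$. Such vectors are feasible directions at $x$.
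\end{proof}

\begin{exa}
Convexity alone does not give optimal tuples. Take $k=1$, $S_0=D(2,1,0)$ and $K=\{(s,s,3-2s):1\le s\le3/2\}$. By (M4), the best spectrum for a given $s$ is $(5-2s,1+s,s)^\downarrow$. Its largest entry is minimal only at $s=4/3$, and its smallest entry is maximal only at $s=3/2$.
\end{exa}

\subsection{Statement of the main results}

\begin{teo}\label{teo char}
For a constraint set $K$ and either field $\F$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $K$ is an exchange set.
\item[\rm(b)] $K$ is convex and, for every datum, $U(S_0,K)$ contains an optimal tuple.
\item[\rm(c)] For every datum, every local minimizer of $\tr S_\bB^2$ on $U(S_0,K)$ is optimal.
\end{itemize}
\end{teo}

The necessity of (a) is proved with data in which $L=k$. For $k\ge2$ we do not claim that it follows from data with $L=1$ alone.

To describe the optimal tuples it is convenient to treat $S_0$ like the other summands.

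\begin{rem}[Absorbing $S_0$]\label{rem absorb}
Append to each tuple the operators $B_{k+\ell}=S_0|_{\cH_\ell}$ for $\ell\in\I_L$, and let $\widehat K=K\times\{(\la(B_{k+\ell}))_\ell\}$. If $K$ is an exchange set, so is $\widehat K$. Every tuple in $U(0,\widehat K)$ can be conjugated by a block diagonal unitary so that its last $L$ members become the blocks of $S_0$. Hence $\Lambda(S_0,K)=\Lambda(0,\widehat K)$. If those members are close to the blocks of $S_0$, the unitary can be taken close to $I$, because the orbit maps of a compact group are open. So we lose nothing, locally or globally, by assuming $S_0=0$.
\end{rem}

A subspace $V$ \emph{reduces} $\bB$ if $P_V$ commutes with all the $B_i$ and all the $P_{\cH_\ell}$. In that case let $x=\la(\bB)$, and choose orthonormal bases $\{v_{ij}\}_j$ of $\cH_{\pi(i)}$ with $B_iv_{ij}=x_{ij}v_{ij}$ and each $v_{ij}$ in $V$ or in $V^\perp$. Within each eigenspace, list the vectors of $V$ last. Define
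\begin{equation}\label{eq JN}
J=J(V)=\{(i,j):v_{ij}\in V\},\quad N_i(V)=\gen\{v_{ib}\otimes v_{ia}:\ a\in J_i,\ b\notin J_i,\ a<b\}.
\end{equation}
These objects do not depend on the choice of bases. The set $J$ is terminal for $x$, so $x_{ia}>x_{ib}$ for all the pairs in \eqref{eq JN}.

We call $J\subseteq E$ a \emph{Horn set of order $r$} if the following holds, after complexification when $\F=\R$. For all complete flags $(F_{ij})_j$ of the spaces $\cH_{\pi(i)}$ there are subspaces $W_\ell\subseteq\cH_\ell$, of total dimension $r$, with
\begin{equation}\label{eq horn}
\dim W_{\pi(i)}=|J_i|\quad\text{and}\quad\dim(W_{\pi(i)}\cap F_{ij})\ge|J_i\cap\I_j|\qquad\text{for }(i,j)\in E.
\end{equation}
This says that a product of Schubert classes is nonzero for each $\ell$. It is a combinatorial condition, independent of $K$, which is decided by the Littlewood--Richardson rule \cite{Ful}. Horn sets of every order exist, since the second condition is automatic for final segments $J_i$.

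\begin{teo}\label{teo main}
Let $K$ be an exchange set and fix a datum.
\begin{enumerate}
\item There is a unique $\nu\in\Lambda(S_0,K)$ with $\nu\prec\mu$ for every $\mu\in\Lambda(S_0,K)$. A real datum and its complexification have the same $\nu$.
\item Every neighborhood of every $\bB\in U(S_0,K)$ contains some $\bB'\in U(S_0,K)$ with
\begin{equation}\label{eq improve}
\la(S_{\bB'})\prec(1-\eps)\,\la(S_\bB)+\eps\,\nu\qquad\text{for some }\eps\in(0,1).
\end{equation}
Hence every local minimizer of a convex potential on $U(S_0,K)$ is global.
\end{enumerate}
Assume now that $S_0=0$, as we may by Remark \ref{rem absorb}.
\begin{enumerate}
\setcounter{enumi}{2}
\item A tuple $\bB\in U(0,K)$ is optimal if and only if $S_\bB$ commutes with every $B_i$ and, for each gap $r$ of $S_\bB$, the spectral subspace $V$ of the $r$ largest eigenvalues satisfies
\begin{equation}\label{eq cert}
\la(\bB)(J(V))=\min_{z\in K}z(J(V))\qquad\text{and}\qquad\text{the sum }\sum_iN_i(V)\text{ is direct}.
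\end{equation}
\item The function $r\mapsto\sigma_r(\nu)$ is the least concave majorant, on $\{0,\dots,d\}$, of
\[
g(r)=\max\Big\{\min_{z\in K}z(J):\ J\text{ is a Horn set of order }r\Big\}.
\]
\end{enumerate}
\end{teo}

Both theorems are proved in Section \ref{sec app}. Constraints with variable trace reduce to them.

\begin{cor}\label{cor sub}
Let $K$ be an exchange set and let $K\subseteq K'\subseteq\RE$. Suppose that for each $x'\in K'$ there is $x\in K$ with $x\le x'$. Then $\nu$ is the least element of $\Lambda(S_0,K')$ for $\prec_w$.
\end{cor}

\begin{proof}
Given $\bB'$ with $\la(\bB')=x'$, keep its eigenvectors and replace $x'$ by $x$. This gives $\bB\in U(S_0,K)$ with $S_\bB\le S_{\bB'}$, so $\nu\prec\la(S_\bB)\le\la(S_{\bB'})$.
\end{proof}

The existence statement of \cite[Theorem 3.12]{MRS13} is the case $k=L=1$ in which $K'$ is given by $x\ge0$, $x_j=0$ for $j>d-m$, and $x(E)\ge t-\tr S_0$. Here $K$ is the part of $K'$ where the last inequality is an equality, which has the form \eqref{eq box}.

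\section{Solutions of the frame problems}\label{sec sol}

\subsection{Optimal completions and fusion frames}

\begin{teo}\label{teo compl}
Let $K$ be as in Section \ref{sec problems}, and suppose that it is an exchange set. Let $\nu$ be given by Theorem \ref{teo main} with $S_0=S_{\cF_0}$.
\begin{enumerate}
\item Some $\cF\in\cC_K(\cF_0)$ has $\la(S_\cF)=\nu$. Every such $\cF$ minimizes all convex potentials on $\cC_K(\cF_0)$, and it is a frame if $\cC_K(\cF_0)$ contains a frame.
\item Every local minimizer on $\cC_K(\cF_0)$ of a convex potential, or of the condition number $\la_1(S_\cF)/\la_d(S_\cF)$, is global. For a strictly convex potential it has spectrum $\nu$.
\end{enumerate}
\end{teo}

\begin{proof}
The map $(A_i)\mapsto(A_i^*A_i)$ sends $\cC_K(\cF_0)$ onto $U(S_0,K)$. Item 1 follows from (M3) and from the inequality $\nu_d\ge\mu_d$, valid for all $\mu\in\Lambda(S_0,K)$.

This map sends local minimizers to local minimizers. Indeed, suppose that $C_n^*C_n\to A^*A$, where $C_n$ and $A$ have the same size. Along a subsequence, $C_n\to C$. Then $A=UC$ for a unitary $U$, and $UC_n\to A$. So convergent sequences in $U(S_0,K)$ lift along subsequences.

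The claims on convex potentials now follow from Theorem \ref{teo main} and (M3). For the condition number, put $\la=\la(S_\cF)$ and note that $\nu_1\le\la_1$ and $\nu_d\ge\la_d>0$. Unless both are equalities, the tuple $\bB'$ in \eqref{eq improve} has a strictly smaller condition number.
\end{proof}

\begin{cor}\label{cor fusion}
Fix weights $w_i>0$ and dimensions $n_i\le d$ with $\sum_in_i\ge d$. Among the fusion frames for $\F^d$ with these parameters, there is one whose frame operator is majorized by all the others. Every local minimizer of the fusion frame potential $\tr(\sum_iw_i^2P_{W_i})^2$ on the product of Grassmannians has this property, and so it is a global minimizer.
\end{cor}

\begin{proof}
Take $S_0=0$ and $K=\{x\}$, where $x_i=(w_i^2\uno_{n_i},0,\dots,0)$. Then $U(0,K)$ is the product of Grassmannians. Apply Theorems \ref{teo char} and \ref{teo compl}.
\end{proof}

The vector $\la_{\mathbf v}$ of \cite{MRS12} is the spectrum that minimizes the strictly convex potential $\tr S^2+\tr S^{-2}$. It therefore equals $\nu$, which proves the conjecture stated there.

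The designs of \cite{BMRS} also fit the model. They have one summand of rank at most one for each vector index and each space $\cH_\ell$, and a trace budget for each vector index. This is a constraint of the form \eqref{eq box}, and it remains so for arbitrary rank bounds.

\subsection{Computing the optimal spectrum}

For $L=1$ and a one-point set $K$, deciding whether $\nu$ is constant is already Horn's problem. So the Horn sets in Theorem \ref{teo main} are to be expected. However, it is not necessary to list them.

\begin{pro}
Let $L=1$, let $\la(S_0)$ be rational, and let $K$ be an exchange set given by a finite list of rational linear inequalities. Then $\nu$ is obtained from one linear program with $O(kd^2)$ variables, and so it is computable in polynomial time.
\end{pro}

\begin{proof}
We may take $\F=\C$. By Knutson and Tao \cite{KT1,KT2}, the set $\mathcal T$ of triples $(\la(A),\la(B),\la(A+B))$ is a linear image of the hive cone. This cone is defined by $O(d^2)$ explicit inequalities, with coefficients $0,\pm1$, in $O(d^2)$ variables. Now $\mu\in\Lambda(S_0,K)$ if and only if there are $x\in K$ and vectors $\mu^0=\la(S_0),\mu^1,\dots,\mu^k=\mu$ with $(\mu^{i-1},x_i,\mu^i)\in\mathcal T$ for all $i$. By Theorem \ref{teo main}, $\nu$ is the unique minimizer on $\Lambda(S_0,K)$ of the linear function $\sum_r\sigma_r(\mu)=\sum_j(d-j+1)\mu_j$.
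\end{proof}

\subsection{An example: subspaces of equal dimension}

Fix $k\ge4$ and let $\nu(d,m)$ be the least spectrum of a sum of $k$ orthogonal projections of rank $m$ on $\F^d$. Put $\alpha_*=(k-\sqrt{k^2-4k})/2\in(1,2]$, and define
\[
(p_0,q_0)=(1,0),\quad(p_1,q_1)=(k,1),\quad(p_{n+2},q_{n+2})=\big((k-1)p_n-kq_n,\ p_n-q_n\big).
\]
The recursion has determinant one, and induction gives $p_nq_{n+1}-p_{n+1}q_n=1$. The numbers $\alpha_n=kq_n/p_n$ satisfy $\alpha_{n+2}=\phi(\alpha_n)$, where $\phi(\alpha)=(k-\alpha)/(k-1-\alpha)$. On $[0,2]$ the map $\phi$ is increasing and its only fixed point is $\alpha_*$. Since $\alpha_0<\alpha_1<\alpha_2<\alpha_*$, the sequence $\alpha_n$ increases from $0$ to $\alpha_*$, and all $p_n$ are positive.

\begin{teo}\label{teo equi}
If $\alpha_n\le km/d\le\alpha_{n+1}$, then
\[
\nu(d,m)=\big(\alpha_{n+1}\uno_{b\,p_{n+1}},\ \alpha_n\uno_{a\,p_n}\big),\qquad a=dq_{n+1}-mp_{n+1},\quad b=mp_n-dq_n .
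\]
\end{teo}

\begin{proof}
We use the spatial and Naimark complements (see \cite{CFMWZ,BLR}). Suppose that $\alpha I_p$ is a sum of $k$ projections of ranks $m_i$. Then $(k-\alpha)I_p$ is a sum of $k$ projections of ranks $p-m_i$. If $\alpha>1$, then $\frac{\alpha}{\alpha-1}I$ is a sum of $k$ projections of ranks $m_i$ in dimension $\sum_im_i-p$.

Applying these operations in this order, we see by induction that $\alpha_nI_{p_n}$ is a sum of $k$ projections of rank $q_n$. The integers $a,b$ are nonnegative and $(d,m)=a(p_n,q_n)+b(p_{n+1},q_{n+1})$. So the displayed vector is attained by a direct sum. It majorizes $\nu(d,m)$, whose entries therefore lie in $[\alpha_n,\alpha_{n+1}]$.

Let $\Sigma$ be the set of numbers $\alpha$ such that $\alpha I$ is a sum of $k$ projections, of any ranks, in some positive finite dimension. By item 3 of Theorem \ref{teo main}, the entries of $\nu(d,m)$ lie in $\Sigma$. It is known that $\Sigma$ misses each interval $(\alpha_n,\alpha_{n+1})$ \cite{KRS}; we recall why. Clearly $\Sigma\subseteq\{0\}\cup[1,k]$. If $1<\alpha\in\Sigma$, then $\phi^{-1}(\alpha)=k-\frac\alpha{\alpha-1}\in\Sigma$. This number is negative for $\alpha\in(\alpha_1,\alpha_2)$, and it lies in $(\alpha_n,\alpha_{n+1})$ for $\alpha\in(\alpha_{n+2},\alpha_{n+3})$. The claim follows by induction.

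Thus each entry of $\nu(d,m)$ is $\alpha_n$ or $\alpha_{n+1}$, and the trace fixes the multiplicities.
\end{proof}

For instance, four subspaces of dimension $4$ in $\F^{11}$ have optimal spectrum $(\frac32\uno_8,\frac43\uno_3)$.

\begin{rem}
Theorem \ref{teo equi} also covers $km/d>k-\alpha_*$, because $\nu(d,m)=(k\uno_d-\nu(d,d-m))^\downarrow$. In the remaining range $\alpha_*\le km/d\le k-\alpha_*$, tight fusion frames exist and $\nu(d,m)$ is constant. Indeed, both complements preserve this range, and they can be used to decrease $d+m$ until $2m\le d$ and $km\ge2d$. Then $k\ge d/m+2$, and existence under the conditions $2m\le d$ and $k\ge d/m+2$ is proved in \cite{CFMWZ}.
\end{rem}

\subsection{Optimal duals}

By \eqref{eq dual}, Theorem \ref{teo compl} applies to the duals of $\cF$ for which $\la(Z^*Z)$ lies in an exchange set. We also obtain the following extension of the result of \cite{MRS13} on duals.

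\begin{cor}
Let $\cF$ be a frame of $n$ vectors for $\F^d$, and let $0\le\underline x\le\overline x$ be decreasing vectors in $\R^d$ with $\overline x_j=0$ for $j>n-d$. Consider the duals $\cG$ with $\underline x\le\la(Z^*Z)\le\overline x$ and $\tr S_\cG\ge t$. If there are any, then one of them has a frame operator that is submajorized by those of all the others.
\end{cor}

\begin{proof}
Let $K'$ be the set of allowed vectors $\la(Z^*Z)$, and let $K$ be its subset of least trace. Then $K$ has the form \eqref{eq box}, and the segment from any $x'\in K'$ to $\underline x$ meets $K$. Apply Corollary \ref{cor sub}.
\end{proof}

\section{Appendix: proofs of Theorems \ref{teo char} and \ref{teo main}}\label{sec app}

In Steps 1--3 we assume that $S_0=0$ (Remark \ref{rem absorb}). Step 1 shows that the conditions \eqref{eq cert} give a global lower bound for $\sigma_r$. Step 2 shows that, when they fail, a small perturbation improves the spectrum. Step 3 deduces Theorem \ref{teo main}, and Step 4 proves Theorem \ref{teo char}.

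\subsection*{Step 1: a lower bound}

\begin{lem}\label{lem horn}
If $J$ is a Horn set of order $r$, then $\sigma_r(S_\bB)\ge\la(\bB)(J)$ for every real or complex tuple $\bB$.
\end{lem}

\begin{proof}
This is the classical argument (see \cite{Ful}). Let $F_{ij}$ be spanned by the first $j$ vectors of an ordered eigenbasis of $B_i$, and let $W=\bigoplus_\ell W_\ell$ satisfy \eqref{eq horn}. If $J_i=\{j_1<j_2<\cdots\}$, then $W_{\pi(i)}$ has an orthonormal basis $\{u_s\}$ with $u_s\in F_{ij_s}$. Hence $\tr(P_WB_i)\ge\sum_s\la_{j_s}(B_i)$. Sum over $i$ and use (M1).
\end{proof}

The next lemma is the transversality criterion for Schubert varieties, written in our coordinates (compare \cite{Bel}).

\begin{lem}\label{lem transv}
If $V$ reduces $\bB$ and the sum $\sum_iN_i(V)$ is direct, then $J(V)$ is a Horn set of order $\dim V$.
\end{lem}

\begin{proof}
Directness is preserved by complexification, and both the hypothesis and the conclusion split over the spaces $\cH_\ell$. So we may assume that $\F=\C$ and $L=1$. Write $J=J(V)$.

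Let $\mathrm{Fl}$ be the variety of complete flags of $\cH$, and let $\mathcal Y\subseteq\mathrm{Fl}^k$ be the set of $k$-tuples of flags for which \eqref{eq horn} has a solution $W$. It is the projection of a closed subvariety of the product of a Grassmannian with $\mathrm{Fl}^k$, so it is Zariski closed. As $\mathrm{Fl}^k$ is irreducible, it is enough to show that $\mathcal Y$ has an interior point in the usual topology.

Let $F_i$ be the flag $F_{ij}=\gen\{v_{i1},\dots,v_{ij}\}$, so that $\dim(V\cap F_{ij})=|J_i\cap\I_j|$. Let $G_V\subseteq GL(\cH)$ be the stabilizer of $V$. The map
\[
\Psi:GL(\cH)\times G_V^k\to\mathrm{Fl}^k,\qquad\Psi(h,h_1,\dots,h_k)=(hh_iF_i)_i,
\]
takes values in $\mathcal Y$, as $W=hV$ shows. Let $\mathfrak p$ and $\mathfrak b_i$ be the spaces of operators that preserve $V$ and $F_i$, respectively. The differential of $\Psi$ at the identity is
\[
(X,X_1,\dots,X_k)\mapsto(X+X_i\bmod\mathfrak b_i)_i,\qquad X_i\in\mathfrak p .
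\]
The space $\mathfrak b_i$ is spanned by the $v_{ib}\otimes v_{ia}$ with $b\le a$. The space $\mathfrak p$ is spanned by those with $a\notin J_i$ or $b\in J_i$. Therefore $(\mathfrak p+\mathfrak b_i)^\perp=N_i(V)$.

So the differential is onto if and only if the map sending $X$ to the $k$-tuple of its orthogonal projections on the $N_i(V)$ is onto. The adjoint of this map is the sum map on $\bigoplus_iN_i(V)$, which is injective by hypothesis. Thus $\Psi$ is a submersion at the identity, and its image has an interior point.
\end{proof}

\subsection*{Step 2: descent for majorization}

Let $r$ be a gap of $S_\bB$ and let $x=\la(\bB)$. The set $U(0,\{x\})$ is a product of unitary orbits, hence a compact manifold. Let $\Omega$ be its open subset on which $r$ is a gap. On $\Omega$ the spectral projection $P$ of $S=\sum_iB_i$ for its $r$ largest eigenvalues is a smooth function of the tuple, and it commutes with every $P_{\cH_\ell}$. The function $f=\sigma_r(S)$ is smooth on $\Omega$, with $df=\tr(P\,dS)$.

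\begin{lem}\label{lem flow}
The equations
\begin{equation}\label{eq flow}
\dot B_i=[[B_i,P],B_i],\qquad i\in\I_k,
\end{equation}
define the negative gradient flow of $f$ for a Riemannian metric on $\Omega$. Along this flow, every $\sigma_s(S)$ is nonincreasing.
\end{lem}

\begin{proof}
A tangent vector can be written uniquely as $([Y_i,B_i])_i$, with $Y_i$ skew-adjoint on $\cH_{\pi(i)}$ and orthogonal to the commutant of $B_i$. Give it the squared length $\sum_i\tr Y_i^*Y_i$. The operators $[B_i,P]$ satisfy these conditions on the $Y_i$, and
\[
df\big(([Y_i,B_i])_i\big)=\sum_i\tr(Y_i[B_i,P])=-\sum_i\langle Y_i,[B_i,P]\rangle .
\]
This proves the first assertion.

Along a solution, $\sigma_s(S(t))$ is locally Lipschitz. Let $t_0$ be a point where it is differentiable. Choose an ordered orthonormal eigenbasis $\{u_a\}$ of $S(t_0)$, and let $Q$ project onto its first $s$ vectors. By (M1), the function $\sigma_s(S(t))-\tr(QS(t))$ has a minimum at $t_0$. So the derivative of $\sigma_s(S(t))$ at $t_0$ is
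\[
\tr(Q\dot S)=-\sum_i\tr\big([B_i,Q]^*[B_i,P]\big)=-\sum_{i,a,b}(q_a-q_b)(p_a-p_b)\,|\langle B_iu_a,u_b\rangle|^2 ,
\]
where $(p_a)$ and $(q_a)$ are the diagonals of $P$ and $Q$ in this basis. Both sequences are decreasing, so the derivative is at most $0$.
\end{proof}

\begin{pro}\label{pro descent}
Let $K$ be an exchange set and $\bB\in U(0,K)$. Let $r$ be a gap of $S_\bB$, and let $V$ be the spectral subspace of the $r$ largest eigenvalues. Then one of the following holds.
\begin{itemize}
\item[\rm(i)] $V$ reduces $\bB$ and satisfies \eqref{eq cert}. In this case $\sigma_r(S_\bB)\le\sigma_r(S_{\bB'})$ for every tuple $\bB'$ with $\la(\bB')\in K$, including complex tuples when $\F=\R$.
\item[\rm(ii)] Every neighborhood of $\bB$ in $U(0,K)$ contains a tuple $\bB'$ with $S_{\bB'}\prec S_\bB$ and $\sigma_r(S_{\bB'})<\sigma_r(S_\bB)$.
\end{itemize}
\end{pro}

\begin{proof}
If $V$ does not reduce $\bB$, then some $[B_i,P]\ne0$. So $\bB$ is not a critical point of $f$, and following \eqref{eq flow} for a short time gives (ii). Assume from now on that $V$ reduces $\bB$. We use the notation of \eqref{eq JN}, with $x=\la(\bB)$. Note that $\sigma_r(S_\bB)=\tr(PS_\bB)=x(J)$.

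\smallskip\noindent\emph{Case 1: both conditions in \eqref{eq cert} hold.} By Lemmas \ref{lem horn} and \ref{lem transv},
\[
\sigma_r(S_{\bB'})\ge\la(\bB')(J)\ge x(J)=\sigma_r(S_\bB),
\]
which is (i).

\smallskip\noindent\emph{Case 2: $x(J)$ is not minimal on $K$.} Since $J$ is terminal for $x$, there is $z\in K$ as in \eqref{eq exch}. For $0<t\le1$ put
\[
B_i(t)=B_i+t\sum_j(z_{ij}-x_{ij})\,v_{ij}\otimes v_{ij}.
\]
Then $\la(\bB(t))=x+t(z-x)\in K$ and $S_{\bB(t)}=S_\bB-tM+tM'$. Here $M\ge0$ is supported on $V$, $M'\ge0$ is supported on $V^\perp$, and $\tr M=\tr M'>0$. For small $t$ the $r$ largest eigenvalues are still those on $V$. By Weyl's monotonicity principle, none of them increases and none of the others decreases. The trace is unchanged, so $S_{\bB(t)}\prec S_\bB$. Also $\sigma_r$ drops by $t\tr M$. This gives (ii).

\smallskip\noindent\emph{Case 3: the sum of the $N_i(V)$ is not direct.} Choose $X_i\in N_i(V)$, not all zero, with $\sum_iX_i=0$. With sums over the pairs $(a,b)$ in \eqref{eq JN}, write
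\[
X_i=\sum_{a,b}\xi^i_{ab}\,v_{ib}\otimes v_{ia},\qquad Z_i=\sum_{a,b}\frac{\xi^i_{ab}}{x_{ia}-x_{ib}}\,v_{ib}\otimes v_{ia},\qquad Y_i=Z_i-Z_i^* .
\]
The denominators are positive, and $[Y_i,B_i]=X_i+X_i^*$. Consider the curve $B_i(t)=e^{tY_i}B_ie^{-tY_i}$ and its sum $S(t)$. Then $S'(0)=\sum_i(X_i+X_i^*)=0$. Since $X_i$ and $Z_i$ map $V$ into $V^\perp$ and vanish on $V^\perp$, we get
\begin{align*}
\frac{d^2}{dt^2}\Big|_{t=0}f(\bB(t))&=\tr(PS''(0))=\sum_i\tr\big(P\,[Y_i,X_i+X_i^*]\big)\\
&=-\sum_i\tr(Z_i^*X_i+X_i^*Z_i)=-2\sum_{i,a,b}\frac{|\xi^i_{ab}|^2}{x_{ia}-x_{ib}}<0 .
\end{align*}
So $\bB$ is a critical point of $f$ at which the Hessian has a negative eigenvalue.

This curve need not decrease the other sums $\sigma_s$, so we replace it by a trajectory of the flow. The linearization of \eqref{eq flow} at $\bB$ is minus the Hessian, and so it has a positive eigenvalue. We apply the unstable manifold theorem, in the form that allows zero eigenvalues \cite[Chapter IX]{Har}. It gives a nonconstant solution $\gamma:(-\infty,0]\to\Omega$ with $\gamma(t)\to\bB$ as $t\to-\infty$. By Lemma \ref{lem flow} and continuity, $S_{\gamma(t)}\prec S_\bB$ for all $t$. Moreover $f(\gamma(t))<f(\bB)$, because $f$ decreases strictly along a nonconstant trajectory of its negative gradient. This gives (ii).
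\end{proof}

\subsection*{Step 3: proof of Theorem \ref{teo main}}

\noindent\emph{Item 1.} Let $\bB$ minimize $\tr S_\bB^2$ on the compact set $U(0,K)$, and put $\nu=\la(S_\bB)$. By (M3), alternative (ii) of Proposition \ref{pro descent} is impossible. So (i) holds at every gap of $\nu$. By (M2), $\nu\prec\la(S_{\bB'})$ for every tuple with $\la(\bB')\in K$, including complex tuples when $\F=\R$. Uniqueness holds because $\prec$ is antisymmetric on decreasing vectors.

\medskip\noindent\emph{Item 3.} If $\bB$ is optimal, then again (i) holds at every gap. In particular, all the spectral projections of $S_\bB$ commute with the $B_i$. Conversely, the stated conditions give (i) at every gap, and then $\bB$ is optimal by (M2).

\medskip\noindent\emph{Item 4.} Lemma \ref{lem horn}, applied to an optimal tuple, gives $g(r)\le\sigma_r(\nu)$. Equality holds for $r=0$ and $r=d$. It also holds at the gaps of $\nu$, by item 3 and Lemma \ref{lem transv}. The concave function $\sigma_r(\nu)$ is affine between these points, so it is the least concave majorant of $g$.

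\medskip\noindent\emph{Item 2.} Let $\mathcal N$ be an open neighborhood of $\bB$ in $U(0,K)$. For $\bB'\in\mathcal N$ with $S_{\bB'}\prec S_\bB$, let $G(\bB')$ be the set of gaps of $S_{\bB'}$ and let
\[
R(\bB')=\{r:\ \sigma_r(S_{\bB'})<\sigma_r(S_\bB)\}.
\]
Choose such a $\bB'$ with $|G(\bB')|+|R(\bB')|$ maximal, and call the two sets $G$ and $R$. Both are defined by strict inequalities, so they can only grow under small perturbations. By maximality, every $\bB''\in U(0,K)$ close enough to $\bB'$ with $S_{\bB''}\prec S_{\bB'}$ has the same sets $G$ and $R$.

Fix $r\in\I_{d-1}\setminus R$. Let $p\le r\le q$ be the nearest elements of $G\cup\{0,d\}$ on each side, so that either $p=r=q$ or $p<r<q$. For $\bB''$ as above, the function $s\mapsto\sigma_s(S_{\bB'})-\sigma_s(S_{\bB''})$ is nonnegative and affine on $[p,q]$. It vanishes at $r$, and so it vanishes at $p$ and $q$. Hence, if $s\in\{p,q\}$ is a gap, alternative (ii) fails for $\bB'$ at $s$. It follows that $\sigma_s(S_{\bB'})=\sigma_s(\nu)$ for $s=p,q$, this being trivial for $s=0,d$. Concavity now gives $\sigma_r(\nu)\ge\sigma_r(S_{\bB'})$, and the reverse inequality holds by item 1.

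Thus, for each $r$, either $\sigma_r(S_{\bB'})<\sigma_r(S_\bB)$ or $\sigma_r(S_{\bB'})=\sigma_r(S_\bB)=\sigma_r(\nu)$. This gives \eqref{eq improve} for small $\eps>0$. Finally, for a convex potential,
\[
\Phi(\la(S_{\bB'}))\le(1-\eps)\,\Phi(\la(S_\bB))+\eps\,\Phi(\nu).
\]
So a local minimizer $\bB$ has $\Phi(\la(S_\bB))\le\Phi(\nu)$, and $\Phi(\nu)$ is the global minimum. \qed

\subsection*{Step 4: proof of Theorem \ref{teo char}}

The implication (a)$\Rightarrow$(c) follows from Theorem \ref{teo main} and (M3). For the other two, associate with each $y\in\RE$ the datum with $L=k$, $\pi(i)=i$ and $S_0=-\bigoplus_iD(y_i)$. By (M4),
\begin{equation}\label{eq lid}
\la(\bB)-y\prec\la(S_\bB)\qquad\text{for every tuple }\bB .
\end{equation}
For the diagonal tuples $\mathbf D(z)=(D(z_i))_i$ with $z\in K$, the two sides agree up to order.

\medskip\noindent(b)$\Rightarrow$(a). Let $J$ be terminal for $x\in K$. Then $y=x-\eps\uno_J\in\RE$ for small $\eps>0$. Let $\bB$ be optimal for the datum of $y$, and put $z=\la(\bB)$. By \eqref{eq lid}, $z-y\prec w-y$ for every $w\in K$. Taking $w=x$, we see that the entries of $z-y$ lie in $[0,\eps]$. Hence $z\le x$ on $J$ and $z\ge x$ off $J$.

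If $z\ne x$, this is \eqref{eq exch}. If $z=x$, then by (M3) $x$ is the point of the convex set $K$ nearest to $y$. So $\langle x-y,w-x\rangle\ge0$ for all $w\in K$, which says that $x(J)$ is minimal.

\medskip\noindent(c)$\Rightarrow$(b). Optimal tuples exist by (c) and compactness, so we must show that $K$ is convex. Let $y\in\RE$ and let $x$ be a local minimizer of $z\mapsto\|z-y\|$ on $K$. By \eqref{eq lid} and the continuity of $\la$, the tuple $\mathbf D(x)$ is a local minimizer of $\tr S_\bB^2$. Hence (c) gives
\begin{equation}\label{eq least}
x-y\prec z-y\qquad\text{for all }z\in K .
\end{equation}
In particular, local minimizers of the distance are global. They are finite in number, because the corresponding vectors $x-y$ are permutations of each other.

We claim that the nearest point is unique. Suppose that $x\ne x'$ are both nearest to $y$, and let $y_t=y+t(x'-y)\in\RE$ for $0<t<1$. Then $x'$ is the only point of $K$ nearest to $y_t$. Take a closed ball around $x$ that contains no other point nearest to $y$. As $t\to0$, the minimizers of $\|z-y_t\|$ on the part of $K$ in this ball tend to $x$. For small $t$ they are therefore local minimizers on $K$ which are not global, a contradiction.

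Let $p(y)$ be the nearest point. The map $p$ is continuous on $\RE$, by uniqueness and compactness. Fix $y$, and put $x=p(y)$ and $c=x-y$. Let $y'\in\RE$ be close to $y$ and put $x'=p(y')$. Let $T=\{a:c_a\ge\theta\}$ be any upper level set of $c$. Each of the vectors $x-y$, $x'-y$, $x-y'$, $x'-y'$ is close to $c$, so its $|T|$ largest entries are those in $T$. Applying \eqref{eq least} at $y$ and at $y'$, we get $x(T)\le x'(T)$ and $x'(T)\le x(T)$. Since $c$ is a linear combination of the vectors $\uno_T$, it follows that $\langle c,x'-x\rangle=0$. Therefore the function $\delta(y)=\|p(y)-y\|^2$ satisfies
\[
\delta(y')\ge\|c\|^2+2\langle c,\,x'-y'-c\rangle=\delta(y)-2\langle c,\,y'-y\rangle .
\]
So $\delta$ is continuous, and near each point of $\RE$ it has an affine minorant that is exact at that point.

Such a function is convex. Otherwise, on some segment, $\delta$ minus its chord would have a positive maximum. At the first point where this maximum is attained, the local affine minorant of the difference must be constant. The difference is then constant near that point, which is absurd. Hence $K=\{y\in\RE:\delta(y)\le0\}$ is convex. \qed

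\end{document}
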